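\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Herm}{\mathbb{H}_d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Sharp minimax rates for locally and globally gentle\\ estimation of quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation of a $d$-dimensional quantum state of rank at most $r$ from $n$ copies by $\alpha$-gentle measurements, which move the state by at most $\alpha$ in trace distance whatever the outcome. Butucea, Johannes and Stein allowed a disturbance $\alpha$ on \emph{each} copy. They found the squared Frobenius risk to be $rd^2/(n\alpha^2)$, up to a logarithmic factor and under restrictions on $d$, $n$ and $\alpha$.

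We show that the same rate, without the logarithm, is attained by a collective measurement that disturbs \emph{all $n$ copies together} by at most $\alpha$. For $\alpha$ bounded away from $1$, no such measurement does better. For measurements of single copies, possibly adaptive, we determine the minimax risk up to absolute constants for all $d,r,n$, all $\alpha\in(0,1)$ and all Schatten norms. For $r=d$ we also find the exact asymptotic constant of the Frobenius risk.

The collective measurement is built from a matrix Laplace law and from a proof that differential privacy on all states implies gentleness on product states. The lower bounds come from a van Trees inequality applied to complex amplitudes instead of likelihoods.
\end{abstract}

\section{Introduction}

A quantum measurement produces a random outcome, and it also changes the state that was measured. In \emph{quantum state tomography} one estimates an unknown state $\rho$ on $\C^d$ from $n$ copies, and the copies are usually treated as disposable. If they are needed afterwards, the change has to be kept small, and this costs statistical accuracy. Our aim is to find the exact order of this cost.

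\smallskip

Without a constraint on the disturbance the problem is well understood. For states of rank at most $r$, accuracy $\epsilon$ in trace distance takes of the order of $rd/\epsilon^2$ copies if they can be measured jointly, and $r^2d/\epsilon^2$ copies if they are measured one at a time; see \cite{OW,HHJWY,GKKT} and the overview in \cite{NZ}. Adaptivity does not improve the second rate. This was shown by \cite{CHLLS} for $r=d$ and by \cite{NZ} for all $r$; see also \cite{KLMR}.

Estimation with little disturbance was studied by \cite{BD} for copies of a pure qubit, in terms of mean fidelities, and by \cite{BHL} in fixed dimension. We use the definition of Aaronson and Rothblum \cite{AR}. A measurement $M$ is \emph{$\alpha$-gentle} if
\[
\norm{\sigma-\sigma_{M\to\omega}}_{Tr}\le\alpha
\]
for all admissible inputs $\sigma$ and all outcomes $\omega$, where $\sigma_{M\to\omega}$ is the post-measurement state. For $n$ copies this can be required in two ways. \emph{Global} gentleness, the notion of \cite{AR}, bounds the disturbance of the joint state, for all product inputs. \emph{Local} gentleness, introduced in \cite{BJS1} and applied to testing in \cite{BJS2}, asks that the copies be measured separately and bounds the disturbance of each of them. A locally $\alpha$-gentle measurement can move the joint state by $(1-(1-\alpha^2)^n)^{1/2}$, which tends to the maximal value $1$.

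The closest work to ours is that of Butucea, Johannes and Stein \cite{BJS}, on non-adaptive locally gentle measurements. Their Theorem~8 bounds the squared Frobenius risk by $Crd^2\log(d)/(n\alpha^2)$ when $\C^d$ has a complete set of mutually unbiased bases, which is known for prime powers $d$. In other dimensions their bound involves an additional efficiency parameter. Their Theorem~10 gives the lower bound $crd^2/(n\alpha^2)$ for $\alpha$ below and bounded away from $1/2$ and for large $n$. Their low-rank construction needs $n\alpha^2\gtrsim d^5r^6$, and their full-rank construction needs $n\alpha^2\gtrsim d^5$.

\smallskip

We treat both notions of gentleness. Let $\norm{\cdot}_q$ be the Schatten norm, let $\mathcal S_r$ be the set of states of rank at most $r$, and consider the minimax risk
\[
\mathcal R_{q,r}=\inf_{(M,\hat\rho)}\ \sup_{\rho\in\mathcal S_r}\big(\E_\rho\norm{\hat\rho-\rho}_q^2\big)^{1/2}.
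\]
We write $\mathcal R^{\rm glob}_{q,r}$ when $M$ ranges over globally $\alpha$-gentle measurements, and $\mathcal R^{\rm loc}_{q,r}$ when it ranges over locally $\alpha$-gentle ones, adaptivity being allowed. Put
\begin{equation}\label{eq:rates}
\begin{gathered}
\varphi_{q,r}(\tau)=\min\big\{r^{1/q}\tau,\ \tau^{1-1/q},\ 1\big\},\qquad
K=\min\Big\{d,\ \frac{4\alpha^2}{(1-\alpha^2)^2}\Big\},\\
\tau_{\rm glob}=\frac{d}{\alpha\sqrt n},\qquad \tau_{\rm loc}=\frac{d}{\sqrt{nK}} .
\end{gathered}
\end{equation}
Theorems~\ref{thm:loc}, \ref{thm:glob} and~\ref{thm:lower} show that, with absolute constants $c,C>0$ and for all values of the parameters,
\begin{align}
c(1-\alpha^2)^2\,\varphi_{q,r}(\tau_{\rm glob})&\le\mathcal R^{\rm glob}_{q,r}\le C\varphi_{q,r}(\tau_{\rm glob}),\label{eq:mainglob}\\
c\,\varphi_{q,r}(\tau_{\rm loc})&\le\mathcal R^{\rm loc}_{q,r}\le C\varphi_{q,r}(\tau_{\rm loc}).\label{eq:mainloc}
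\end{align}
They also show that, for fixed $d$ and $\alpha$ and with $\kappa=(1+\alpha)^2/(1-\alpha)^2$,
\begin{equation}\label{eq:mainconst}
\lim_{n\to\infty}n\,\big(\mathcal R^{\rm loc}_{2,d}\big)^2=(d^2-1)^2\min_{1\le k<d}\frac{(d+(\kappa-1)k)^2}{(\kappa-1)^2\,dk(d-k)} .
\end{equation}
For $\alpha\le1/2$ the squared Frobenius risk in both models is therefore of order
\[
\min\Big\{\frac{rd^2}{n\alpha^2},\ \frac d{\alpha\sqrt n},\ 1\Big\}.
\]
\textbf{The accuracy that separate measurements obtain by disturbing every copy by $\alpha$ can be obtained by disturbing the whole sample by $\alpha$.} This requires a collective measurement, as globally gentle product measurements do not even give consistent estimators (Remark~\ref{rem:product}).

In the local model, \eqref{eq:mainloc} removes the logarithm and all restrictions on $d$, $n$ and $\alpha$ from the result of \cite{BJS}. It also exhibits a new regime. A small expected error $\epsilon$ in trace distance takes
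\[
n\asymp\frac{r^2d}{\epsilon^2}\max\Big\{1,\ \frac{d(1-\alpha)^2}{\alpha^2}\Big\}
\]
copies, so local gentleness costs only a constant factor exactly when $1-\alpha\lesssim d^{-1/2}$. In the global model we do not determine the rate as $\alpha\to1$, and we make no claim about efficient implementation.

\smallskip

Several ingredients are borrowed. Our local measurement is the subset selection mechanism of Ye and Barg \cite{YB} applied in a random basis, and \eqref{eq:mainconst} is a quantum counterpart of their sharp constant for discrete distributions \cite{YB2}. Its analysis in operator norm follows \cite{GKKT}. The function $\varphi_{q,r}$ and the passage to Schatten norms go back to \cite{KX,XK}. The matrix Laplace law is an instance of the $K$-norm mechanism \cite{HT}, and was analysed by \cite{dN} for classical covariance estimation. Our lower bounds follow the plan of Nayak and Zhou \cite{NZ}, who vary the support of the state and use the van Trees inequality with a truncated Gaussian prior. For Fisher information under classical local privacy, see \cite{BCO}. The new steps are the two relations between gentleness and privacy in Section~\ref{sec:gentle}, the measurement \eqref{eq:G}--\eqref{eq:Eglob}, and the use of complex amplitudes to bound the information in a gentle collective measurement.

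Section~\ref{sec:background} fixes the notation. Section~\ref{sec:gentle} relates gentleness to privacy, first for one register and then for $n$ registers. In Section~\ref{sec:upper} we construct the locally gentle estimator (\ref{sec:subspace}) and the globally gentle one (\ref{sec:laplace}). Section~\ref{sec:lower} develops a common scheme for lower bounds and applies it to both models. Technical proofs are collected in the appendices.

\section{Background on quantum statistics}\label{sec:background}

\subsection{Notation}
The parameters $d\ge2$, $1\le r\le d$, $n\ge1$, $\alpha\in(0,1)$ and $q\in[1,\infty]$ are arbitrary. The letters $c,C$ denote positive absolute constants that may change from line to line. Inner products are antilinear in the first argument. For matrices, $\norm\cdot_F=\norm\cdot_2$, $\norm\cdot_{op}=\norm\cdot_\infty$ and $\norm\cdot_{Tr}=\frac12\norm\cdot_1$. A norm without an index is Euclidean. We write $\Herm$ for the real Euclidean space of Hermitian $d\times d$ matrices with inner product $\Tr[AB]$, and $A^\circ=A-\Tr[A]\one/d$ for the traceless part of $A$. For a random variable, $\norm\xi_{L^p}=(\E|\xi|^p)^{1/p}$. Throughout,
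\[
\kappa=\Big(\frac{1+\alpha}{1-\alpha}\Big)^2,\qquad\text{so that}\qquad K=\min\Big\{d,\frac{(\kappa-1)^2}{4\kappa}\Big\}.
\]

\subsection{States and measurements}
A state is a positive semi-definite matrix of trace one. A unit vector $\psi$ is identified with the pure state $\psi\psi^*$. The trace distance between pure states $\psi$ and $\phi$ is $(1-|\ip\psi\phi|^2)^{1/2}$.

\begin{definition}
A measurement on a finite-dimensional Hilbert space consists of a $\sigma$-finite measure space $(\Omega,\mu)$ and a measurable family of operators $(M_\omega)_{\omega\in\Omega}$ whose effects $E_\omega=M_\omega^*M_\omega$ satisfy $\int E_\omega\,d\mu=\one$. On input $\sigma$, the outcome has $\mu$-density $p_\sigma(\omega)=\Tr[\sigma E_\omega]$. If $p_\sigma(\omega)>0$, the post-measurement state is $\sigma_{M\to\omega}=M_\omega\sigma M_\omega^*/p_\sigma(\omega)$.
\end{definition}

The measurements of \cite{BJS} are those for which $\mu$ is a counting measure. The minimax risks obey the same bounds under that convention (Remark~\ref{rem:countable}). An estimator is a measurable matrix-valued function of the outcome. Auxiliary randomness can be included in the outcome.

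\section{Gentleness and privacy}\label{sec:gentle}

\begin{definition}
A measurement $M$ is $\alpha$-gentle on a set $\mathcal S$ of states if $\norm{\sigma-\sigma_{M\to\omega}}_{Tr}\le\alpha$ whenever $\sigma\in\mathcal S$ and $p_\sigma(\omega)>0$. A measurement on $(\C^d)^{\otimes n}$ is
\begin{enumerate}
\item[(i)] globally $\alpha$-gentle if it is $\alpha$-gentle on all product states $\sigma_1\otimes\dots\otimes\sigma_n$;
\item[(ii)] locally $\alpha$-gentle if it measures the registers one after another, each by a measurement that is $\alpha$-gentle on all states of $\C^d$ and whose operators may depend measurably on the earlier outcomes.
\end{enumerate}
\end{definition}

\begin{definition}[\cite{AR}]
A measurement on $(\C^d)^{\otimes n}$ is $\delta$-differentially private on all states if $p_\sigma(\omega)\le e^\delta p_{\sigma'}(\omega)$ for all $\omega$ whenever one of the states $\sigma,\sigma'$ is obtained from the other by a channel acting on a single register.
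\end{definition}

For $n=1$, privacy means that $\lambda_{\max}(E_\omega)\le e^\delta\lambda_{\min}(E_\omega)$. Corollary~4 of \cite{BJS} states that if
\begin{equation}\label{eq:ratio}
\lambda_{\max}(E_\omega)\le\kappa\,\lambda_{\min}(E_\omega)\qquad\text{for all }\omega,
\end{equation}
then $(\sqrt{E_\omega})_\omega$ is $\alpha$-gentle on all states. The converse is proved there for positive $M_\omega$. For general $M_\omega$ it is obtained only for $\alpha<1/2$, and with $2\alpha$ in place of $\alpha$. We show that the exact converse always holds.

\begin{proposition}\label{prop:ratio}
Every measurement on $\C^d$ that is $\alpha$-gentle on pure states satisfies \eqref{eq:ratio}.
\end{proposition}

For $n$ registers, \cite[Theorem~5]{AR} shows that a measurement which is $\delta$-private on product states has an $O(\delta\sqrt n)$-gentle implementation, provided that it is built from separate measurements of the registers. Whether this structural assumption is needed is posed there as an open problem. The next result dispenses with it when privacy holds on all states, and shows that the square-root implementation works.

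\begin{theorem}\label{thm:dp}
Let $(E_\omega)$ be the effects of a measurement on $(\C^d)^{\otimes n}$ that is $\delta$-differentially private on all states. Then $M=(\sqrt{E_\omega})_\omega$ satisfies
\[
\norm{\sigma-\sigma_{M\to\omega}}_{Tr}\le\sqrt{2n}\,(e^\delta-1)
\]
for all product states $\sigma$ and all $\omega$ with $p_\sigma(\omega)>0$.
\end{theorem}

Both results are proved in Appendix~\ref{app:gentle}.

\section{Gentle estimators of quantum states}\label{sec:upper}

\subsection{Projected linear estimators}
In both models we construct an unbiased estimator $\bar\rho\in\Herm$ and output $\hat\rho=\Pi(\bar\rho)$, the state closest to $\bar\rho$ in Frobenius norm. The procedure depends neither on $r$ nor on $q$. The next two lemmas are of a standard kind \cite{XK,GKKT}. All lemmas of this section are proved in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:proj}
Let $\rho\in\mathcal S_r$ and let $\bar\rho$ be a random Hermitian matrix with $\E\norm{\bar\rho-\rho}_{op}^2\le\tau^2$. Then $(\E\norm{\Pi(\bar\rho)-\rho}_q^2)^{1/2}\le4\varphi_{q,r}(\tau)$.
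\end{lemma}

\begin{lemma}\label{lem:net}
(i) If $A\in\Herm$ is traceless and $v$ is uniform on the unit sphere of $\C^d$, then $\norm{\ip v{Av}}_{L^p}\le Cp\norm A_F/d$ for all $p\ge1$.

(ii) Let $n\ge d$ and let $Y_1,\dots,Y_n$ be i.i.d.\ in $\Herm$ with $\norm{\ip u{Y_1u}}_{L^p}\le Lp$ for all unit vectors $u$ and all $p\ge1$. Then $S=\frac1n\sum_i(Y_i-\E Y_i)$ satisfies $(\E\norm S_{op}^{2d})^{1/(2d)}\le CL\sqrt{d/n}$.
\end{lemma}

If $n<d$, then $\tau_{\rm loc}$ and $\tau_{\rm glob}$ exceed $1$, and the upper bounds in \eqref{eq:mainglob} and \eqref{eq:mainloc} hold for any estimator with values in the states. Moreover $\varphi_{q,r}(C\tau)\le C\varphi_{q,r}(\tau)$ for $C\ge1$. By Lemma~\ref{lem:proj} it therefore suffices to prove, with the appropriate $\tau$, that
\begin{equation}\label{eq:goal}
\big(\E_\rho\norm{\bar\rho-\rho}_{op}^{2d}\big)^{1/(2d)}\le C\tau\qquad\text{for all states $\rho$ and all } n\ge d .
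\end{equation}

\subsection{The random subspace mechanism}\label{sec:subspace}
For $1\le k<d$ set
\begin{equation}\label{eq:J}
J_k=\frac{(\kappa-1)^2\,dk(d-k)}{(d+(\kappa-1)k)^2},\qquad J=\max_{1\le k<d}J_k .
\end{equation}

\begin{lemma}\label{lem:J}
We have $dK/32\le J\le d(d-1)$.
\end{lemma}

Fix a maximizing $k$, and let $\mu$ be the unitarily invariant probability measure on the orthogonal projections $P$ of rank $k$. Define
\[
E_P=\frac{\one+(\kappa-1)P}{1+(\kappa-1)k/d}=:\one+A_P,\qquad M_P=\sqrt{E_P}.
\]
The matrix $A_P$ is traceless, with $\norm{A_P}_F^2=J$ and $\int A_P\,d\mu=0$. Hence $(M_P)$ is a measurement, and it is $\alpha$-gentle because it satisfies \eqref{eq:ratio}. We apply it to every copy, obtain $P_1,\dots,P_n$, and set
\[
\bar\rho=\frac\one d+\frac1n\sum_{i=1}^nY_i,\qquad Y_i=\frac{d^2-1}{J}A_{P_i}.
\]

\begin{theorem}\label{thm:loc}
This measurement is locally $\alpha$-gentle and non-adaptive. For all $\rho\in\mathcal S_r$, the estimator $\hat\rho=\Pi(\bar\rho)$ satisfies
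\[
\big(\E_\rho\norm{\hat\rho-\rho}_q^2\big)^{1/2}\le C\varphi_{q,r}(\tau_{\rm loc})\qquad\text{and}\qquad\E_\rho\norm{\hat\rho-\rho}_F^2\le\frac{(d^2-1)^2}{nJ}.
\]
\end{theorem}

\begin{proof}
On the traceless Hermitian matrices, the map $X\mapsto\int\Tr[A_PX]A_P\,d\mu$ is self-adjoint, has trace $J$, and commutes with conjugation by unitaries. This action is irreducible, so the map is $J/(d^2-1)$ times the identity. The outcome has density $p_\rho(P)=1+\Tr[\rho^\circ A_P]$. It follows that
\[
\E_\rho Y_1=\rho^\circ,\qquad\int p_\rho^2\,d\mu=1+\frac J{d^2-1}\norm{\rho^\circ}_F^2\le2 .
\]
Thus $\bar\rho$ is unbiased, and $\E_\rho\norm{\bar\rho-\rho}_F^2\le\E_\rho\norm{Y_1}_F^2/n=(d^2-1)^2/(nJ)$. Projection onto a convex set containing $\rho$ does not increase the Frobenius error, which gives the second bound.

Let $u$ be a unit vector. By the Cauchy--Schwarz inequality, the $L^p$ norm of $\ip u{Y_1u}$ under $p_\rho\,d\mu$ is at most $\sqrt2$ times its $L^{2p}$ norm under $\mu$. By unitary invariance and Lemmas~\ref{lem:net}(i) and~\ref{lem:J}, the latter is at most $Cpd/\sqrt J\le Cp\sqrt{d/K}$. Lemma~\ref{lem:net}(ii) now gives \eqref{eq:goal} with $\tau=\tau_{\rm loc}$.
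\end{proof}

\subsection{The matrix Laplace mechanism}\label{sec:laplace}
In view of Theorem~\ref{thm:dp}, we look for a measurement with privacy level of order $\alpha/\sqrt n$. For $b>0$, let $\gamma_b$ be the probability density on $\Herm$ proportional to $\exp(-b\norm x_1)$. At invertible $x$ the gradient of $\norm x_1$ is the matrix $\sgn(x)$, so $\nabla\gamma_b=-b\,\gamma_b\sgn(x)$ almost everywhere. The operator norm of such a matrix is of order $d/b$ \cite{dN}. We need the following moment form of this fact.

\begin{lemma}\label{lem:laplace}
If $Z$ has density $\gamma_b$, then $(\E\norm Z_{op}^p)^{1/p}\le(10d+2p)/b$ for all $p\ge1$.
\end{lemma}

Write $\gamma=\gamma_{1/2}$ and consider the positive operators on $\C^d$
\begin{equation}\label{eq:G}
G_x=\gamma(x)\one-\nabla\gamma(x)=\gamma(x)\big(\one+\tfrac12\sgn(x)\big),\qquad x\in\Herm .
\end{equation}
For every Lipschitz function $\phi:\Herm\to\mathbb R$, integration by parts gives the matrix identity
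\begin{equation}\label{eq:stein}
\int\phi(x)\,G_x\,dx=\int\gamma(x)\big(\phi(x)\one+\nabla\phi(x)\big)\,dx .
\end{equation}
The choice $\phi=1$ shows that the $G_x$ are the effects of a measurement. The choice $\phi(x)=\Tr[Hx]$ with $H\in\Herm$ shows that its outcome $X$ on input $\rho$ has mean $\rho$.

Now let $b=\alpha/(4\sqrt n)$. For $\omega\in\Herm$ define the operators on $(\C^d)^{\otimes n}$
\begin{equation}\label{eq:Eglob}
E_\omega=\int\gamma_b\Big(\omega-\sum_{j=1}^nx_j\Big)\,G_{x_1}\otimes\dots\otimes G_{x_n}\,dx_1\cdots dx_n,\qquad M_\omega=\sqrt{E_\omega}.
\end{equation}
Since $\int E_\omega\,d\omega=\one$, this is a measurement. On input $\rho^{\otimes n}$ its outcome has the law of $X_1+\dots+X_n+W$, where the summands are independent, the $X_i$ are distributed as $X$, and $W$ has density $\gamma_b$. The $X_i$ only serve to describe this law and are never measured. We set
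\[
\bar\rho=\frac\one d+\frac{\omega^\circ}n .
\]
The noise $W$ is calibrated to hide a shift of bounded trace norm, whereas the $X_i$ are unbounded. It suffices all the same, because by \eqref{eq:stein} a register in the state $\rho$ enters only through a derivative in the direction $\rho$, and $\norm\rho_1=1$.

\begin{theorem}\label{thm:glob}
The measurement \eqref{eq:Eglob} is globally $\alpha$-gentle. For all $\rho\in\mathcal S_r$, the estimator $\hat\rho=\Pi(\bar\rho)$ satisfies
\[
\big(\E_\rho\norm{\hat\rho-\rho}_q^2\big)^{1/2}\le C\varphi_{q,r}(\tau_{\rm glob}).
\]
In particular, $\E_\rho\norm{\hat\rho-\rho}_F^2\le Crd^2/(n\alpha^2)$.
\end{theorem}

\begin{proof}
\emph{Gentleness.} Fix $\omega$, a register $i$, and the $x_j$ with $j\ne i$. The function $\phi(x_i)=\gamma_b(\omega-\sum_jx_j)$ is Lipschitz, and $-b\phi\one\le\nabla\phi\le b\phi\one$ almost everywhere. By \eqref{eq:stein},
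\[
(1-b)\Big(\int\gamma\phi\,dx_i\Big)\one\le\int\phi(x_i)G_{x_i}\,dx_i\le(1+b)\Big(\int\gamma\phi\,dx_i\Big)\one .
\]
Take the tensor product with the positive operator $\bigotimes_{j\ne i}G_{x_j}$ and integrate over the remaining variables. This gives
\[
(1-b)N\le E_\omega\le(1+b)N
\]
for a positive operator $N$ that acts as the identity on register $i$. A channel on that register does not change $\Tr[\sigma N]$. Hence the measurement is $\delta$-private on all states with $e^\delta=(1+b)/(1-b)$. As $b\le1/4$, we have $\sqrt{2n}(e^\delta-1)\le\frac83\sqrt{2n}\,b<\alpha$, and Theorem~\ref{thm:dp} applies.

\emph{Risk.} The error $\bar\rho-\rho$ has the law of $\frac1n\sum_i(X_i^\circ-\E X_i^\circ)+W^\circ/n$. By Lemma~\ref{lem:laplace}, the second term contributes at most $28d/(bn)=112\,\tau_{\rm glob}$ to the left side of \eqref{eq:goal}.

For the first term, let $Z$ have density $\gamma$ and let $u$ be a unit vector. The law of $Z$ is unitarily invariant, $\norm{Z^\circ}_F\le\sqrt d\norm Z_{op}$, and $\norm{Z^\circ}_{op}\le2\norm Z_{op}$. Applying Lemma~\ref{lem:net}(i) conditionally on the spectrum of $Z$, and then Lemma~\ref{lem:laplace}, we get
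\[
\norm{\ip u{Z^\circ u}}_{L^p}\le\min\Big\{\frac{Cp}{\sqrt d},\,2\Big\}(20d+4p)\le Cp\sqrt d .
\]
Here the first entry of the minimum is used for $p\le d$ and the second for $p>d$. The density of $X$ is at most $\frac32\gamma$, so the same bound holds for $X^\circ$. By Lemma~\ref{lem:net}(ii), the first term contributes at most $Cd/\sqrt n\le C\tau_{\rm glob}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}\label{rem:countable}
Both measurements can be given countably many outcomes. Integrate the effects over the cells of a countable partition of the outcome space and take square roots. This preserves privacy, and hence gentleness. If the cells have small diameter, the estimators change by an arbitrarily small amount.
\end{remark}

\begin{remark}
The rank can also be recovered without a logarithmic loss. For $n\ge d$, \eqref{eq:goal} and Markov's inequality give $\norm{\bar\rho-\rho}_{op}\le C\tau$ with probability at least $1-e^{-2d}$. On this event, if the non-zero eigenvalues of $\rho$ exceed $2C\tau$, then the rank of $\rho$ is the number of eigenvalues of $\bar\rho$ above $C\tau$.
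\end{remark}

\section{Lower bounds for gentle estimation}\label{sec:lower}

We now show that both estimators are optimal.

\begin{theorem}\label{thm:lower}
Let $\hat\rho$ be any estimator based on a measurement $M$ of $\rho^{\otimes n}$.
\begin{enumerate}
\item[(i)] If $M$ is locally $\alpha$-gentle, then $\sup_{\rho\in\mathcal S_r}\E_\rho\norm{\hat\rho-\rho}_q\ge c\,\varphi_{q,r}(\tau_{\rm loc})$.
\item[(ii)] If $M$ is globally $\alpha$-gentle, then $\sup_{\rho\in\mathcal S_r}\E_\rho\norm{\hat\rho-\rho}_q\ge c(1-\alpha^2)^2\varphi_{q,r}(\tau_{\rm glob})$.
\item[(iii)] For fixed $d$ and $\alpha$, we have $\liminf_{n\to\infty}n(\mathcal R^{\rm loc}_{2,d})^2\ge(d^2-1)^2/J$.
\end{enumerate}
\end{theorem}

Together with Theorems~\ref{thm:loc} and~\ref{thm:glob}, this proves \eqref{eq:mainglob}--\eqref{eq:mainconst}.

\subsection{General scheme}
The van Trees inequality \cite{GL} can be written in terms of the square root of the likelihood. Its proof works just as well for a complex vector that accounts for only part of the likelihood.

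\begin{definition}
Let $(p_\theta)$ be probability densities on $(\Omega,\mu)$, indexed by an open subset $\Theta$ of a real Euclidean space. An amplitude of mass $\beta>0$ is a function $a_\theta(\omega)$ with values in some $\C^L$, measurable in $\omega$ and continuously differentiable in $\theta$, such that
\[
\norm{a_\theta(\omega)}^2\le p_\theta(\omega)\qquad\text{and}\qquad\int\norm{a_\theta}^2d\mu\ge\beta\qquad\text{for all }\theta,\omega .
\]
\end{definition}

\begin{lemma}\label{lem:vT}
Let $a$ be an amplitude of mass $\beta$. Let $f$ be a real Lipschitz function with compact support in $\Theta$ and $\int f^2=1$. Let $h$ be a continuously differentiable vector field with $\dive h\ge D>0$ on the support of $f$. Draw $\theta$ from $f^2$ and then $\omega$ from $p_\theta$. Every estimator $\hat h$ satisfies
\[
\big(\E\|\hat h(\omega)-h(\theta)\|^2\big)^{1/2}\ge\frac{\beta D}{2\norm{\nabla(fa)}_{L^2(d\theta\,d\mu)}} .
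\]
\end{lemma}

\begin{proof}
Put $F=fa$. For fixed $\omega$, integration by parts in $\theta$ gives
\[
D\int\norm F^2d\theta\le\int\norm F^2\dive(h-\hat h)\,d\theta\le2\int\|\hat h-h\|\,\norm F\,\norm{\nabla F}\,d\theta .
\]
Integrate over $\omega$, apply the Cauchy--Schwarz inequality, and use $\norm F^2\le f^2p_\theta$.
\end{proof}

Suppose that $\theta$ has complex coordinates $z=x+iy$, and let $\db$ be the vector of the derivatives $\frac12(\partial_x+i\partial_y)$. By Plancherel's theorem, $\int\norm{\nabla F}^2d\theta=4\int\|\db F\|^2d\theta$ for compactly supported Lipschitz $F$. Therefore
\begin{equation}\label{eq:dbar}
\norm{\nabla(fa)}_{L^2}=2\|\db(fa)\|_{L^2}\le\norm{\nabla f}_{L^2}+2\sqrt{I(a)},\qquad I(a):=\sup_\theta\int\|\db a_\theta\|^2\,d\mu .
\end{equation}
Only the antiholomorphic derivatives appear on the right, and these are the ones that gentleness controls. Indeed, let $w(z)$ be a non-vanishing holomorphic vector, let $\Psi=w/\norm w$, and let $B$ be any operator. Differentiating the quotient $\ip w{Bw}/\ip ww$ gives
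\begin{equation}\label{eq:deriv}
\partial_{\bar z}\ip\Psi{B\Psi}=\frac{\ip{\partial_zw}{\xi}}{\norm w},\qquad\xi=B\Psi-\ip\Psi{B\Psi}\Psi .
\end{equation}
The vector $\xi$ is the component of $B\Psi$ orthogonal to $\Psi$.

\subsection{Construction of the hypothesis states}
Let $1\le s\le d/2$ and $m=d-s$. For $\theta\in\C^{m\times s}$ with columns $\theta_1,\dots,\theta_s$, put
\begin{equation}\label{eq:family}
w_l=e_l\oplus\theta_l\in\C^s\oplus\C^m,\qquad\psi_l=\frac{w_l}{\norm{w_l}},\qquad\rho_\theta=\frac1s\sum_{l=1}^s\psi_l\psi_l^* .
\end{equation}
The state $\rho_\theta$ has rank $s$, each $w_l$ is holomorphic in $\theta$, and $\norm{w_l}\ge1$. The following reduction is proved in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:reduction}
Fix a measurement on $(\C^d)^{\otimes n}$ and $\tau,\beta>0$. Suppose that, for every $s\le d/2$, its outcome densities $p_\theta$ on the inputs $\rho_\theta^{\otimes n}$ have an amplitude $a$ of mass $\beta$ with
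\begin{equation}\label{eq:Icond}
I(a)\le\frac{2d^2}{s\tau^2}+s .
\end{equation}
Then every estimator satisfies $\sup_{\rho\in\mathcal S_r}\E_\rho\norm{\hat\rho-\rho}_q\ge c\beta^2\varphi_{q,r}(\tau)$.
\end{proposition}

It remains to find a suitable amplitude in each model.

\subsection{Locally gentle measurements}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Consider one round, with the earlier outcomes fixed. Let $E$ be a non-zero effect of this round, with extreme eigenvalues $\lambda_-\le\lambda_+$. By Proposition~\ref{prop:ratio}, $0<\lambda_+\le\kappa\lambda_-$. Put $p=\Tr[\rho_\theta E]=\frac1s\sum_l\ip{\psi_l}{E\psi_l}$, which is positive for all $\theta$.

The derivatives of $w_l$ with respect to the entries of $\theta_l$ are orthonormal. By \eqref{eq:deriv} and the inequalities of Bessel and Jensen,
\[
\|\db p\|^2\le\frac1{s^2}\sum_{l=1}^s\Big(\ip{\psi_l}{E^2\psi_l}-\ip{\psi_l}{E\psi_l}^2\Big)\le\frac{\Tr[\rho_\theta E^2]-p^2}s .
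\]
We bound the numerator in two ways. First, $\Tr[\rho_\theta E^2]\le p\Tr[E]$. Second, $(\lambda_+-E)(E-\lambda_-)\ge0$ gives
\[
\Tr[\rho_\theta E^2]-p^2\le(\lambda_++\lambda_-)p-\lambda_+\lambda_--p^2\le\Big(\frac{(\lambda_++\lambda_-)^2}{4\lambda_+\lambda_-}-1\Big)p^2\le\frac{(\kappa-1)^2}{4\kappa}\,p^2 .
\]
Over the outcomes of the round, $\Tr[E]$ integrates to $d$ and $p$ integrates to $1$. Hence $\int\|\db p\|^2/p\,d\mu\le K/s$.

The density $p_\theta$ of all $n$ outcomes is the product of the conditional densities of the rounds. For a given sequence of outcomes it is either identically zero, or smooth and positive in $\theta$. Thus $a=\sqrt{p_\theta}$ is an amplitude of mass $1$. The score $\db\log p$ of each round has conditional mean $\Tr[\db\rho_\theta]=0$, so the scores of different rounds are orthogonal. Consequently
\[
I(a)=\frac14\sup_\theta\E_\theta\|\db\log p_\theta\|^2\le\frac{nK}{4s}=\frac{d^2}{4s\tau_{\rm loc}^2},
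\]
and Proposition~\ref{prop:reduction} applies.
\end{proof}

\begin{remark}\label{rem:product}
Suppose that a product measurement $M_1\otimes\dots\otimes M_n$ is globally $\frac12$-gentle, and let $\alpha_i$ be the supremum of the disturbance of $M_i$ over pure states and outcomes. Overlaps of pure product states multiply, so $\prod_i(1-\alpha_i^2)\ge3/4$. This gives $\sum_i4\alpha_i^2/(1-\alpha_i^2)^2\le\frac{64}9\log\frac43<d^2$. The proof above, with this sum in place of $nK$, yields \eqref{eq:Icond} with $\tau=1$. The risk is then at least an absolute constant for every $n$.
\end{remark}

\subsection{Globally gentle measurements}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
For $\ell\in\{1,\dots,s\}^n$ let $\Psi_\ell=\psi_{\ell_1}\otimes\dots\otimes\psi_{\ell_n}$, so that $\rho_\theta^{\otimes n}=s^{-n}\sum_\ell\Psi_\ell\Psi_\ell^*$. Define
\[
a_\theta(\omega)=s^{-n/2}\big(\ip{\Psi_\ell}{M_\omega\Psi_\ell}\big)_\ell,\qquad\xi_{\ell,\omega}=M_\omega\Psi_\ell-\ip{\Psi_\ell}{M_\omega\Psi_\ell}\Psi_\ell .
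\]
On the product input $\Psi_\ell$, the outcome $\omega$ has density $\norm{M_\omega\Psi_\ell}^2$ and causes the disturbance $\norm{\xi_{\ell,\omega}}/\norm{M_\omega\Psi_\ell}$. Gentleness therefore implies
\begin{equation}\label{eq:avg}
\int\norm{\xi_{\ell,\omega}}^2d\mu\le\alpha^2 .
\end{equation}
Since $|\ip{\Psi_\ell}{M_\omega\Psi_\ell}|^2=\norm{M_\omega\Psi_\ell}^2-\norm{\xi_{\ell,\omega}}^2$, the function $a$ is an amplitude of mass $1-\alpha^2$.

Fix $\ell$, and let $n_l$ be the number of indices $i$ with $\ell_i=l$. We apply \eqref{eq:deriv} to $w=w_{\ell_1}\otimes\dots\otimes w_{\ell_n}$ along the complex line $\theta+zH$, where $H\in\C^{m\times s}$ has columns $H_l$. At $z=0$, the vector $\partial_zw/\norm w$ is a sum of $n$ terms. The $i$-th term is $\Psi_\ell$ with its $i$-th factor replaced by $(0\oplus H_{\ell_i})/\norm{w_{\ell_i}}$.

As $\xi_{\ell,\omega}\perp\Psi_\ell$, we may project this factor onto $\psi_{\ell_i}^\perp$ without changing the inner product in \eqref{eq:deriv}. After the projection the $n$ terms are mutually orthogonal, so their sum has squared norm at most $\sum_ln_l\norm{H_l}^2\le\max_ln_l\,\norm H_F^2$. Taking the supremum over $\norm H_F=1$ gives
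\[
\big\|\db\ip{\Psi_\ell}{M_\omega\Psi_\ell}\big\|^2\le\max_ln_l\cdot\norm{\xi_{\ell,\omega}}^2 .
\]

For uniformly random $\ell$, each $n_l$ is binomial with mean $\nu=n/s$ and variance at most $\nu$. From $n_l\le2\nu+(n_l-\nu)^2/(4\nu)$ we get $\E\max_ln_l\le2\nu+s/4$. With \eqref{eq:avg}, this yields
\[
I(a)\le\alpha^2\Big(\frac{2n}s+\frac s4\Big)\le\frac{2d^2}{s\tau_{\rm glob}^2}+s ,
\]
and Proposition~\ref{prop:reduction} applies.
\end{proof}

\begin{remark}
The proof uses gentleness only through \eqref{eq:avg}. So the lower bound holds as soon as the squared disturbance of every pure product state is at most $\alpha^2$ on average over the outcomes. For $r=1$, only inputs of the form $\psi^{\otimes n}$ are involved.
\end{remark}

\subsection{The exact constant}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
We first show that every effect $E$ satisfying \eqref{eq:ratio} obeys
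\begin{equation}\label{eq:vertex}
\norm{E^\circ}_F\le\sqrt J\,\Tr[E]/d .
\end{equation}
If $E\neq0$, scale it so that its vector of eigenvalues lies in $[1,\kappa]^d$. The left side minus the right side is a convex function of this vector, so it suffices to check the vertices of the cube. At a vertex with $k$ entries equal to $\kappa$, we have $\norm{E^\circ}_F=\sqrt{J_k}\Tr[E]/d$ if $1\le k<d$, and $E^\circ=0$ otherwise. This proves \eqref{eq:vertex}.

Fix $\eta\in(0,1)$ and consider the states $\one/d+\theta$, where $\theta\in\Herm$ is traceless and $\norm\theta_F<\eta/d$. In any round, an outcome with effect $E$ has density $p\ge(1-\eta)\Tr[E]/d$, and $\nabla p=E^\circ$. By Proposition~\ref{prop:ratio} and \eqref{eq:vertex}, $\int\norm{\nabla p}^2/p\,d\mu\le J/(1-\eta)$. As before, these quantities add over the rounds.

Apply Lemma~\ref{lem:vT} with $a=\sqrt{p_\theta}$, $h(\theta)=\theta$, $D=d^2-1$ and any fixed admissible $f$. For $\hat h$ take the orthogonal projection of $\hat\rho$ onto the traceless Hermitian matrices. We obtain
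\[
\mathcal R^{\rm loc}_{2,d}\ge\frac{d^2-1}{2\norm{\nabla f}_{L^2}+\sqrt{nJ/(1-\eta)}} .
\]
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

If $d/(\kappa+1)$ is an integer, it is the optimal $k$, and the constant in \eqref{eq:mainconst} equals
\[
\frac{(d^2-1)^2(1-\alpha^2)^2}{4d\alpha^2}.
\]
As $\alpha\to1$ the constant tends to $d^2+d-1-1/d$, the value known for optimal linear tomography without a gentleness constraint \cite{Scott}.

\appendix

\section{Proofs for Section~\ref{sec:gentle}}\label{app:gentle}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
Fix $\omega$ with $M_\omega\ne0$. Take a singular value decomposition $M_\omega v_j=s_ju_j$ with $s_1\ge\dots\ge s_d\ge0$. Put $x_0=(s_d/(s_1+s_d))^{1/2}$ and fix $x_1\in(x_0,1)$. For $x\in[x_1,1]$ let $\psi_x=xv_1+\zeta\sqrt{1-x^2}\,v_d$. We choose the phase $\zeta$ so that
\[
|\ip{u_1}{\psi_x}|=|g(x)|,\qquad g(x)=x|\ip{u_1}{v_1}|-\sqrt{1-x^2}\,|\ip{u_1}{v_d}| .
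\]
There is an $x\in[x_1,1]$ with $|g(x)|\le x_1$. Indeed, if $g(x_1)\ge0$ we take $x=x_1$, and otherwise $g$ has a zero in the interval because $g(1)\ge0$. For this $x$ we have $M_\omega\psi_x\ne0$, and $x>x_0$ implies
\[
\frac{|\ip{u_1}{M_\omega\psi_x}|^2}{\norm{M_\omega\psi_x}^2}=\frac{x^2s_1^2}{x^2s_1^2+(1-x^2)s_d^2}\ge\frac{s_1}{s_1+s_d}.
\]
The trace distance between two states is at least the difference of the expectations of the projection $u_1u_1^*$ in them. Hence $\alpha\ge s_1/(s_1+s_d)-x_1^2$. Letting $x_1\downarrow x_0$ gives $\alpha\ge(s_1-s_d)/(s_1+s_d)$, which is equivalent to $s_1^2\le\kappa s_d^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
Put $\epsilon=e^\delta-1$. We may assume $\epsilon\le1$, as the claim is trivial otherwise. Fix $\sigma=\sigma_1\otimes\dots\otimes\sigma_n$ and $E=E_\omega$. We will show that
\begin{equation}\label{eq:fid}
\Tr[\sigma\sqrt E]\ge(1-\epsilon^2)^n\sqrt{\Tr[\sigma E]} .
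\end{equation}
This suffices. If $\Phi$ is a purification of $\sigma$, then $(\sqrt E\otimes\one)\Phi/\sqrt{\Tr[\sigma E]}$ is a purification of $\sigma_{M\to\omega}$, and by \eqref{eq:fid} the two vectors have overlap at least $(1-\epsilon^2)^n$. The partial trace contracts the trace distance, so $\norm{\sigma-\sigma_{M\to\omega}}_{Tr}^2\le1-(1-\epsilon^2)^{2n}\le2n\epsilon^2$.

Let $\mathcal E_i$ be the adjoint of the channel that discards register $i$ and replaces it by $\sigma_i$. The maps $\mathcal E_i$ are positive, unital and idempotent, they commute, and $\mathcal E_n\cdots\mathcal E_1(X)=\Tr[\sigma X]\one$. The range of $\mathcal E_i$ is the algebra of operators acting as the identity on register $i$. For $R$ in this algebra, $\mathcal E_i(RXR)=R\,\mathcal E_i(X)R$. Privacy on all states gives
\begin{equation}\label{eq:sandwich}
e^{-\delta}\mathcal E_i(E)\le E\le e^\delta\mathcal E_i(E)\qquad\text{for all }i .
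\end{equation}
These inequalities remain true when a positive multiple of $\one$ is added to $E$. By continuity, we may assume that $E$ is positive definite when proving \eqref{eq:fid}.

\emph{One register.} Let $A$ be positive definite, let $B=\mathcal E_i(A)$, and suppose that $e^{-\delta}B\le A\le e^\delta B$. We claim that
\begin{equation}\label{eq:onestep}
\mathcal E_i(\sqrt A)\ge(1-\epsilon^2)\sqrt B .
\end{equation}
Write $X=A-B=\sqrt B\Delta\sqrt B$, so that $\norm\Delta_{op}\le\epsilon$ and $\mathcal E_i(X)=0$. For $t>0$ and $R_t=(B+t)^{-1}$, two applications of the resolvent identity give
\[
(A+t)^{-1}-R_t=-R_tXR_t+R_tX(A+t)^{-1}XR_t .
\]
The first term on the right is annihilated by $\mathcal E_i$. For the second we use
\[
X(A+t)^{-1}X\le e^\delta XB^{-1}X=e^\delta\sqrt B\Delta^2\sqrt B\le2\epsilon^2B .
\]
Thus $\mathcal E_i((A+t)^{-1})-R_t\le2\epsilon^2BR_t^2$. For $y>0$ we have
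\[
\sqrt y=\frac1\pi\int_0^\infty\Big(\frac1{\sqrt t}-\frac{\sqrt t}{y+t}\Big)dt,\qquad\frac1\pi\int_0^\infty\frac{\sqrt t\;y}{(y+t)^2}\,dt=\frac{\sqrt y}2 .
\]
It follows that
\[
\sqrt B-\mathcal E_i(\sqrt A)=\frac1\pi\int_0^\infty\sqrt t\,\Big(\mathcal E_i\big((A+t)^{-1}\big)-R_t\Big)dt\le\epsilon^2\sqrt B ,
\]
which is \eqref{eq:onestep}.

\emph{Iteration.} Put $E_0=E$ and $E_i=\mathcal E_i(E_{i-1})$. Applying $\mathcal E_{i-1}\cdots\mathcal E_1$ to \eqref{eq:sandwich} gives $e^{-\delta}E_i\le E_{i-1}\le e^\delta E_i$. So $\mathcal E_i(\sqrt{E_{i-1}})\ge(1-\epsilon^2)\sqrt{E_i}$ by \eqref{eq:onestep}. By positivity of the maps, $\mathcal E_n\cdots\mathcal E_1(\sqrt E)\ge(1-\epsilon^2)^n\sqrt{E_n}$. Since $E_n=\Tr[\sigma E]\one$, this is \eqref{eq:fid}.
\end{proof}

\section{Proofs for Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Let $x=\norm{\bar\rho-\rho}_{op}$. The projection is $\Pi(\bar\rho)=(\bar\rho-\lambda\one)_+$, where $\lambda$ is the unique number for which the trace equals one. By Weyl's inequality, $\Tr(\bar\rho-x\one)_+\le1\le\Tr(\bar\rho+x\one)_+$, so $|\lambda|\le x$. All eigenvalues of $\bar\rho$ are at least $-x$. Hence the projection moves each of them by at most $x$, and $\Delta=\Pi(\bar\rho)-\rho$ satisfies $\norm\Delta_{op}\le2x$.

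The matrix $\Delta$ is traceless. It has at most $r$ negative eigenvalues, since its quadratic form is non-negative on the kernel of $\rho$. Thus $\norm\Delta_1\le\min\{4rx,2\}$. From $\norm\Delta_q\le\norm\Delta_1^{1/q}\norm\Delta_{op}^{1-1/q}$ and $\norm\Delta_q\le2$ we get $\norm\Delta_q\le4\varphi_{q,r}(x)$. The function $y\mapsto\varphi_{q,r}(\sqrt y)^2$ is concave and non-decreasing, so Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
We use Bernstein's inequality \cite[Theorem~2.8.2]{V} in its moment form. If the $\xi_i$ are independent and centred, and $\norm{\xi_i}_{L^p}\le Lp$ for all $p\ge1$, then for real $c_i$ and $p\ge1$
\begin{equation}\label{eq:bern}
\Big\|\sum_ic_i\xi_i\Big\|_{L^p}\le CL\Big(\sqrt p\,\Big(\sum_ic_i^2\Big)^{1/2}+p\max_i|c_i|\Big).
\end{equation}

(i) Let $g$ be a standard complex Gaussian vector. Its direction $v$ is uniform and independent of $\norm g$, and $\E\norm g^2=d$. Hence $d\norm{\ip v{Av}}_{L^p}\le\norm{\ip g{Ag}}_{L^p}$. In an eigenbasis of $A$ we have $\ip g{Ag}=\sum_i\lambda_i(|g_i|^2-1)$, and \eqref{eq:bern} applies.

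(ii) The unit sphere of $\C^d$ has a $\frac14$-net $\mathcal N$ with at most $9^{2d}$ points, and $\norm S_{op}\le2\max_{u\in\mathcal N}|\ip u{Su}|$ \cite[Sections~4.2 and~4.4]{V}. Bounding the maximum of the $2d$-th powers by their sum and using \eqref{eq:bern}, we get
\[
\big(\E\norm S_{op}^{2d}\big)^{1/(2d)}\le18\max_{u\in\mathcal N}\norm{\ip u{Su}}_{L^{2d}}\le CL\big(\sqrt{d/n}+d/n\big).
\]
The claim follows because $n\ge d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
The upper bound follows from $J_k\le d(d-k)/k$. For the lower bound, suppose first that $\kappa+1\le d$ and take $k=\lceil d/(\kappa+1)\rceil$. Then $(\kappa-1)k\le2d$ and $k\le\lceil d/2\rceil\le2d/3$. Therefore
\[
J_k\ge\frac{d(\kappa-1)^2}{27(\kappa+1)}\ge\frac{2}{27}\,dK .
\]
If $\kappa+1>d$, then $d+\kappa-1\le2\kappa$, so $J_1\ge d(d-1)(\kappa-1)^2/(4\kappa^2)$. This is at least $dK/2$ if $\kappa\le2$, and at least $d^2/32\ge dK/32$ if $\kappa>2$.
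\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
By scaling we may take $b=1$. By Weyl's integration formula, the eigenvalues of $Z$ in random order have density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_ie^{-|\lambda_i|}$. Given $\lambda_2,\dots,\lambda_d$, the density of $\lambda_1$ is therefore proportional to $Q(x)^2e^{-|x|}$, where $Q(x)=\prod_{j\ge2}(x-\lambda_j)$.

Among monic polynomials of degree $d-1$, the monic Laguerre polynomial minimizes $\int_0^\infty Q^2e^{-x}dx$, with value $((d-1)!)^2$. The normalizing constant is at least this large. On the event $|\lambda_1|=\norm Z_{op}$ we have $Q(\lambda_1)^2\le(2|\lambda_1|)^{2d-2}$. By symmetry among the eigenvalues,
\[
\E e^{\norm Z_{op}/2}\le\frac{2d}{((d-1)!)^2}\int_0^\infty(2x)^{2d-2}e^{-x/2}dx=4d\,16^{d-1}\binom{2d-2}{d-1}\le4d\,64^{d-1}\le e^{5d}.
\]
Hence $\mathbb P(\norm Z_{op}>10d+2y)\le e^{-y}$ for $y\ge0$. A standard exponential variable has $L^p$ norm at most $p$, which gives the claim.
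\end{proof}

\section{Proof of Proposition~\ref{prop:reduction}}\label{app:lower}

Fix $s\le s_0:=\min\{r,\lfloor d/2\rfloor\}$ and put $t=\min\{1,s\tau\}$. Note that $s\le m$ and $d\le2m$. The prior and the conversion between norms below adapt those of \cite{NZ}.

\emph{The prior.} Let $g$ be the density of an $m\times s$ matrix $G$ whose entries have independent standard normal real and imaginary parts. A real standard Gaussian $m\times s$ matrix has expected operator norm at most $\sqrt m+\sqrt s$ \cite[Theorem~7.3.1]{V}. So $\E\norm G_{op}\le4\sqrt m$, and $\norm G_{op}\le8\sqrt m$ with probability at least $1/2$.

Let $\chi(\theta)=\min\{1,(9\sqrt m-\norm\theta_{op})_+\}$ and $f_0=\chi\sqrt g$. The function $\chi$ is $1$-Lipschitz in Frobenius norm and equals $1$ when $\norm\theta_{op}\le8\sqrt m$. Therefore
\[
\int f_0^2\ge\frac12,\qquad\norm{\nabla f_0}_{L^2}\le1+\tfrac12\sqrt{2ms}\le2\sqrt{ms}.
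\]
Let $f(\theta)$ be the multiple of $f_0(9\sqrt m\,\theta/t)$ with $\int f^2=1$. It is supported in $\{\norm\theta_{op}\le t\}$, and $\norm{\nabla f}_{L^2}\le26m\sqrt s/t$. By \eqref{eq:Icond}, $I(a)\le3sd^2/t^2\le12sm^2/t^2$. Inequality \eqref{eq:dbar} now gives
\[
\norm{\nabla(fa)}_{L^2}\le33\,m\sqrt s/t .
\]

\emph{The functional.} Let $h(\theta)$ be $s$ times the lower left $m\times s$ block of $\rho_\theta$. Its columns are $\theta_l/(1+\norm{\theta_l}^2)$. On the support of $f$ we have $\norm{h(\theta)}_{op}\le t$ and $\norm{\theta_l}\le1$. There, viewing $h$ as a vector field on $\mathbb R^{2ms}$,
\[
\dive h=\sum_{l=1}^s\frac{2m+2(m-1)\norm{\theta_l}^2}{(1+\norm{\theta_l}^2)^2}\ge\frac{ms}2 .
\]
By Lemma~\ref{lem:vT}, every estimator $\hat h$ satisfies
\begin{equation}\label{eq:bayes}
\E\|\hat h-h(\theta)\|_F^2\ge\beta^2st^2/132^2 .
\end{equation}

\emph{Schatten norms.} Given $\hat\rho$, let $\tilde h$ be $s$ times its lower left block. Let $\hat h$ be obtained from $\tilde h$ by truncating the singular values at $t$. By Mirsky's inequality, $\hat h$ is a closest point to $\tilde h$, in $\norm\cdot_q$, among the matrices of operator norm at most $t$. Hence
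\[
\|\hat h-h\|_q\le2\|\tilde h-h\|_q\le2s\norm{\hat\rho-\rho_\theta}_q,\qquad\|\hat h-h\|_{op}\le2t .
\]
An $m\times s$ matrix $X$ satisfies $\norm X_F^2\le\norm X_{op}\norm X_1\le s^{1-1/q}\norm X_{op}\norm X_q$. Thus $\|\hat h-h\|_F^2\le4ts^{2-1/q}\norm{\hat\rho-\rho_\theta}_q$. Since $\rho_\theta\in\mathcal S_r$, inequality \eqref{eq:bayes} yields
\[
\sup_{\rho\in\mathcal S_r}\E_\rho\norm{\hat\rho-\rho}_q\ge c\beta^2\,t\,s^{1/q-1}=c\beta^2s^{1/q}\min\{\tau,1/s\}.
\]

\emph{Choice of $s$.} We distinguish three cases.
\begin{itemize}
\item If $\tau\ge1$, take $s=1$. Then $s^{1/q}\min\{\tau,1/s\}=1$.
\item If $\tau\le1/s_0$, take $s=s_0\ge r/3$. Then $s^{1/q}\min\{\tau,1/s\}\ge r^{1/q}\tau/3$.
\item Otherwise take $s=\lfloor1/\tau\rfloor$, so that $1/(2\tau)\le s\le s_0$. Then $s^{1/q}\min\{\tau,1/s\}\ge\tau^{1-1/q}/2$.
\end{itemize}
In each case this quantity is at least $\varphi_{q,r}(\tau)/3$, which completes the proof. \qed

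\end{document}
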